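\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\itil}{\tilde{\imath}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\DeclareMathOperator{\Char}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newenvironment{remark}{\refstepcounter{theorem}
\noindent{\bf Remark \thetheorem} }{}

\newenvironment{example}{\refstepcounter{theorem}
\noindent{\bf Example \thetheorem} }{}

\numberwithin{equation}{section}

\title{Exact valuations of elementary symmetric polynomials
on ideals of local fields}
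\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $L/K$ be a separable totally ramified extension of local
fields with residue characteristic $p$, of degree $n=up^{\nu}$
with $p\nmid u$. Let $g_h(r)$ be the least $K$-valuation of the
$h$th elementary symmetric function of the conjugates of an
element of $\M_L^r$. Keating proved that
$g_h(r)\ge\lceil(i_j+hr)/n\rceil$, where $i_j$ is an index of
inseparability of $L/K$, and that equality holds when $h=p^j$
and the residue field is large. We sharpen this bound, and prove
that the new bound is attained for all $L/K$, $h$ and $r$,
provided the residue field has at least $h$ elements. Thus
$g_h(r)$ is then an explicit function of the indices of
inseparability. It exceeds Keating's bound by at most 1, and it
equals that bound whenever $\gcd(r,u)=1$. Over small residue
fields the indices of inseparability need not determine $g_h(r)$.
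\end{abstract}

\section{The problem} \label{prob}

Throughout this paper $K$ is a complete discretely valued field,
with normalized valuation $v_K$, valuation ring $\OO_K$, maximal
ideal $\M_K$, and perfect residue field $\Kbar$ of characteristic
$p$. We fix a separable totally ramified extension $L/K$ and
write its degree as $n=up^{\nu}$ with $p\nmid u$. For
$\alpha\in L$ and $1\le h\le n$ let $E_h(\alpha)\in K$ be the
$h$th elementary symmetric function of the $n$ conjugates of
$\alpha$. Keating \cite{sym} posed the problem of computing
\[g_h(r)=\min\{v_K(E_h(\alpha)):\alpha\in\M_L^r\}
\qquad(r\in\Z).\]

The known results are stated in terms of the indices of
inseparability $0=i_{\nu}<i_{\nu-1}\le\dots\le i_0$ of Fried
\cite{fried} and Heiermann \cite{heier}, whose definition is
recalled in section~\ref{containment}. The different of $L/K$ is
$\M_L^{i_0+n-1}$ \cite[Prop.\,3.18]{heier}, so for the trace
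$E_1$ we have (see \cite[III\,\S3]{cl} or
\cite[Prop.\,1.2]{sym})
\begin{equation} \label{trace}
\Tr_{L/K}(\M_L^r)=\M_K^{\lceil(i_0+r)/n\rceil}.
\end{equation}
Put $\vbar_p(k)=\min\{v_p(k),\nu\}$ and $j=\vbar_p(h)$. The main
theorem of \cite{sym}, Theorem~4.6, says that
\begin{equation} \label{old}
g_h(r)\ge\left\lceil\frac{i_j+hr}{n}\right\rceil.
\end{equation}
Equality is proved there when $h=p^j$ and $\Kbar$ is large enough
\cite[Th.\,5.1, 5.2]{sym}. When $p\nmid n$ and $n\mid hr$,
equality holds if and only if a certain binomial coefficient is
prime to $p$ \cite[Prop.\,5.6]{sym}, which led Keating to suggest
that there may be no simple criterion in general. The sequel
\cite{pert} computes the effect of a change of uniformizer on
$E_h(\pi_L)$, and so gives information about other values of $h$
when $r=1$.

In this paper we compute $g_h(r)$ for all $h$ and $r$, provided
$\Kbar$ is not too small. For integers $0\le b<d$ define
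\[\ell(d,b)=\min\left\{\ell\ge0:
p\nmid\binom{d-1-\ell}{d-1-b}\right\};\]
then $\ell(d,b)\le b$. Let $0=I_0<I_1<\dots<I_N=i_j$ be the
distinct numbers among $i_{\nu},i_{\nu-1},\dots,i_j$. Starting
from
\[d_0=\gcd(u,r),\qquad
b_0=\left\lfloor\frac{(h-1)d_0}{n}\right\rfloor
=\left\lceil\frac{hd_0}{n}\right\rceil-1,\qquad\epsilon_0=0,\]
define recursively
\begin{equation} \label{rec}
\begin{gathered}
\ell_k=\ell(d_k,b_k),\qquad
\rho_k=\min\{p^{\vbar_p(I_k)},\;p^{\vbar_p(r)}(I_{k+1}-I_k)\},\\
d_{k+1}=\gcd(d_k,\rho_k),\qquad
b_{k+1}=\lfloor\ell_kd_{k+1}/d_k\rfloor,\qquad
\epsilon_{k+1}=\epsilon_k+\ell_k\rho_k.
\end{gathered}
\end{equation}
Let $\chi=1$ if $p$ divides $\binom{d_N}{b_N+1}$, let $\chi=0$
otherwise, and set
\begin{equation} \label{Gamma}
\Gamma_h(r)=
\left\lceil\frac{i_j+hr+\epsilon_N+\chi}{n}\right\rceil.
\end{equation}
We prove that $g_h(r)\ge\Gamma_h(r)$ always holds
(Theorem~\ref{contain}), and that
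\[g_h(r)=\Gamma_h(r)\quad\text{if }|\Kbar|\ge h\]
(Theorem~\ref{main}, which also covers many smaller residue
fields). It follows that for such $\Kbar$ the bound (\ref{old})
is off by at most 1, and that it is an equality for all $h$ and
$r$ when $n$ is a power of $p$ (Corollary~\ref{special}). For
tame extensions no condition on $\Kbar$ is needed
(Corollary~\ref{tame}). For wild extensions with $\Kbar$ too
small for Theorem~\ref{main} we get only the lower bound. In that
range $g_h(r)$ is not in general determined by $K$ and the
indices of inseparability (Example~\ref{small}).

Section~\ref{sequences} records the properties of the recursion
(\ref{rec}). In section~\ref{series} we show that this recursion
governs the low order terms of the characteristic polynomial of a
power series in characteristic $p$. The lower bound for $g_h(r)$
is deduced in section~\ref{containment}, and the matching upper
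bound in section~\ref{equal}. Replacing $r$ by $r+n$ adds $h$ to
both $g_h(r)$ and $\Gamma_h(r)$, so in all proofs we assume
$r\ge1$.

\section{Some sequences of integers} \label{sequences}

Fix $n=up^{\nu}$, $1\le h\le n$, $r\ge1$, and a set $S$ of
positive integers. For $0\le m\le\nu$ put
\begin{equation} \label{itil}
\itil_m=\min\{c\in S\cup\{0\}:\vbar_p(c)\le m\},
\end{equation}
with $\min\varnothing=\infty$. From now on $0=I_0<I_1<\cdots$
denotes the list of distinct finite values of $\itil_m$, followed
by one term equal to $\infty$. We will see in
section~\ref{containment} that, for a suitable $S$, this sequence
may be used in place of the one in section~\ref{prob}.

For finite $I_k$ let $m_k=\vbar_p(I_k)$. Then $I_{k+1}$ is the
least $c\in S$ with $v_p(c)<m_k$. Hence $\nu=m_0>m_1>\cdots$ and
$\itil_{m_k}=I_k$. Define $d_k,b_k,\ell_k,\rho_k,\epsilon_k$ by
(\ref{rec}), and let $\mu=v_p(r)$. Since $m_k\le\nu$ we have
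\[\rho_k=\min\{p^{m_k},\;p^{\mu}(I_{k+1}-I_k)\}.\]
Let $J$ be the least $k$ such that $\rho_k=p^{m_k}$, and set
$\epsilon=\epsilon_{J+1}$.

\begin{lemma} \label{num}
(a) If $k>J$ then $d_k=1$, $b_k=\ell_k=0$, and
$\epsilon_k=\epsilon$. \\[.1cm]
(b) If $k\le J$ then $d_kp^{m_k}$ divides $I_0,\dots,I_k$ and
$\epsilon_k$. \\[.1cm]
(c) If $k\le J$ then $\epsilon-\epsilon_k\le\ell_kp^{m_k}$ and
$I_J-I_k<p^{m_k}$. In particular, $\epsilon\le\ell_0p^{\nu}<n$,
$I_J<p^{\nu}$, and $I_J+\epsilon<n$.
\end{lemma}

\proof (a) We have $p\nmid d_J$, and $\rho_J$ is a power of $p$.
\\[.1cm]
(b) For $i<k$ the number $\rho_i=p^{\mu}(I_{i+1}-I_i)$ is
divisible by $d_k$, and $I_i,I_{i+1}$ are divisible by $p^{m_k}$.
Hence $d_kp^{m_k}$ divides $I_{i+1}-I_i$. \\[.1cm]
(c) For $i<J$ the numbers $\rho_i<p^{m_i}$ are both multiples of
$p^{m_{i+1}}$, so $\rho_i+p^{m_{i+1}}\le p^{m_i}$. It follows
that $\rho_k+\dots+\rho_J\le p^{m_k}$. The first two claims now
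follow from $\ell_{i+1}\le b_{i+1}\le\ell_i$ and
$I_{i+1}-I_i\le\rho_i$ for $i<J$. For the others take $k=0$ and
use $\ell_0<d_0\le u$. \qed

\begin{lemma} \label{lucas}
Let $0\le b<d$. \\[.1cm]
(a) Let $q$ be a power of $p$ and suppose
$\lfloor x/q\rfloor=d-1-b$. Then the least $l\ge1$ such that
$p\nmid\binom{dq-l}{x}$ is $\ell(d,b)q+1$. \\[.1cm]
(b) $2\ell(d,b)<d$.
\end{lemma}

\proof (a) For $1\le l\le dq$ write $l-1=\ell q+l'$ with
$0\le l'<q$, and let $x'$ be the remainder of $x$ modulo $q$. By
Lucas' theorem,
\[\binom{dq-l}{x}\equiv\binom{d-1-\ell}{d-1-b}\binom{q-1-l'}{x'}
\pmod p,\]
and the last factor is prime to $p$ when $l'=0$. \\[.1cm]
(b) Let $D=d-\ell(d,b)$ and $e=v_p(D)$. Adding $p^e$ to $D-1$
raises one base $p$ digit and leaves the others fixed. Hence
$p\nmid\binom{D-1+p^e}{d-1-b}$. The minimality of $\ell(d,b)$
then forces $\ell(d,b)<p^e\le D$. \qed

\section{Characteristic polynomials and monomial transforms}
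\label{series}

Let $R$ be a commutative ring and let $n,r\ge1$. A {\em pair of
type $(n,r)$} consists of two elements of $R[[X]]$ of the form
\[t=X^n(1+\gamma_1X+\gamma_2X^2+\cdots),\qquad
y=X^r(a_0+a_1X+a_2X^2+\cdots).\]
We set $\gamma_0=1$, and call the pair {\em monic} if $a_0=1$.
The map $T\mapsto t$ makes $R[[X]]$ a free $R[[T]]$-module with
basis $1,X,\dots,X^{n-1}$. Let
\[P(T,Y)=\sum_{h=0}^nP_h(T)Y^{n-h}\]
be the characteristic polynomial of multiplication by $y$. For
$c\equiv-hr\pmod n$ let $P[h,c]$ be the coefficient of
$T^{(hr+c)/n}$ in $P_h$. This congruence is assumed whenever we
write $P[h,c]$. For a monic pair we also define
\[B_h=\sum_{i=0}^{h-1}P_i(t)y^{-i}\qquad(1\le h\le n).\]

These constructions commute with change of $R$, so $P[h,c]$ is a
universal polynomial over $\Z$ in the $\gamma_i$ and $a_i$. It is
homogeneous of degree $h$ in the $a_i$. Give $\gamma_i$ and $a_i$
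weight $i$. Rescaling $X$ shows that $P[h,c]$, and likewise the
coefficient of $X^c$ in $B_h$, is homogeneous of weight $c$. Set
$d=\gcd(n,r)$, $n'=n/d$, and $r'=r/d$. We get the following
facts:
\begin{enumerate}
\item $P[h,c]=0$ for $c<0$, and $B_h\in R[[X]]$.
\item For a monic pair, the terms of $P$ with $c=0$ are the same
as for $(X^n,X^r)$, so their sum is $(Y^{n'}-T^{r'})^d$. Hence
$B_h$ has constant term
$\pm\binom{d-1}{\lfloor(h-1)/n'\rfloor}$.
\item Say that two pairs $(t,y)$, $(\hat t,\hat y)$ of type
$(n,r)$ {\em agree to order $\kappa$} if
$t\equiv\hat t\pmod{X^{n+\kappa}}$ and
$y\equiv\hat y\pmod{X^{r+\kappa}}$. In that case
$P[h,c]=\hat P[h,c]$ for $c<\kappa$.
\end{enumerate}

For the rest of this section $R=\Omega$ is a field of
characteristic $p$. We will use the monomial change of
coordinates which is the basic step in the toric resolution of a
plane branch (see for instance \cite{gp}). For each type $(n,r)$
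fix integers $e,f$ with $fn'-er'=1$. Given a monic pair $(t,y)$,
put
\[t_1=t^fy^{-e},\quad v=y^{n'}t^{-r'},\qquad\text{so that}\qquad
t=t_1^{n'}v^e,\quad y=t_1^{r'}v^f.\]
Assume $v\ne1$ and write $v=1+\lambda y_1$, with
$\lambda\in\Omega^{\times}$ and $y_1=X^{r_1}+\cdots$. Then
$(t_1,y_1)$ is a monic pair of type $(d,r_1)$, which we call the
{\em transform} of $(t,y)$.

Suppose $(\hat t,\hat y)$ agrees with $(t,y)$ to order
$\kappa\ge r_1$. The same formulas, with the same $\lambda$,
define a pair $(\hat t_1,\hat y_1)$ of type $(d,r_1)$ which
agrees with $(t_1,y_1)$ to order $\kappa-r_1$. If $\kappa>r_1$ it
is the transform of $(\hat t,\hat y)$; if $\kappa=r_1$ it need
not be monic. Objects attached to the new pairs carry a
superscript $(1)$.

\begin{lemma} \label{step}
Let $1\le h\le n$ and $x=\lfloor(n-h)/n'\rfloor$. Let
$\beta_l\in\F_p$ be the coefficient of $V^x$ in $(V-1)^{d-l}$,
let $h_1$ be the least $l\ge1$ with $\beta_l\ne0$, and set
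$\beta=\beta_{h_1}$. Then \\[.1cm]
(a) $B_h\equiv\beta(\lambda y_1)^{h_1-1}B^{(1)}_{h_1}
\pmod{X^{h_1r_1}}$. \\[.1cm]
(b) For $c<\kappa+h_1r_1$ we have
\[(P-\hat P)[h,c]=\beta\lambda^{h_1}
(P^{(1)}-\hat P^{(1)})[h_1,c-h_1r_1].\]
\end{lemma}

\proof Note that $h_1\le d-x$. Substitute $T=W^{n'}V^e$ and
$Y=W^{r'}V^f$ in $P$. The monomial with coefficient $P[h',di]$
becomes $W^{nr'+i}$ times a power of $V$. For fixed $i$ the
admissible $h'$ form one class modulo $n'$, and lowering $h'$ by
$n'$ raises the exponent of $V$ by $fn'-er'=1$. Therefore
\begin{equation} \label{subst}
P(W^{n'}V^e,W^{r'}V^f)
=W^{nr'}V^{er}\sum_{i\ge0}W^iV^{\delta_i}G_i(V),
\end{equation}
where
\[G_i(V)=\sum_{h'}P[h',di]\,V^{\lfloor(n-h')/n'\rfloor}\]
and the integers $\delta_i$ depend only on $n,r,i$. We have
$\delta_0=0$, $G_0=(V-1)^d$, and $\deg G_i<d$ for $i\ge1$. Define
$z_{il}\in\Omega$ and $A\in\Omega[[W]][Z]$ by
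\[G_i(V)=\sum_{l=0}^dz_{il}\lambda^l(V-1)^{d-l},\qquad
A=\sum_{i,l}z_{il}W^iZ^{d-l}.\]
Then $A$ is monic of degree $d$ in $Z$. Let $\Theta$ be the
linear operator on $\Omega[[W,Z]]$ which multiplies the
coefficient of $W^i$ by $(1+\lambda Z)^{\delta_i}$. For
$V=1+\lambda Z$ the sum in (\ref{subst}) equals
$\lambda^d\Theta A$.

Write $Q=P^{(1)}$. We claim that $\Theta A=UQ$ for some
$U\in\Omega[[W,Z]]$. The closed subfields $\Omega((t))(y)$ and
$\Omega((t_1))(y_1)$ of $\Omega((X))$ are equal. If this subfield
has index $s$ then $P=P_{\min}^s$ and $Q=Q_{\min}^s$, where
$P_{\min}$ and $Q_{\min}$ are the minimum polynomials of $y$ and
$y_1$. By Weierstrass division, $Q_{\min}$ divides every element
of $\Omega[[W,Z]]$ which vanishes at $(t_1,y_1)$, and in
particular it divides $P_{\min}(W^{n'}V^e,W^{r'}V^f)$. Hence $Q$
divides (\ref{subst}). Since $V$ is a unit and $W\nmid Q$, the
claim follows.

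Let $\omega$ be the monomial valuation on $\Omega[[W,Z]]$ with
$\omega(W)=d$ and $\omega(Z)=r_1$. For every $C$ we have
$\omega(\Theta C-C)\ge\omega(C)+r_1$. The monomial of $Q$ with
coefficient $Q[l,c]$ has valuation $dr_1+c$. Thus
$\omega(Q)=dr_1$, and the initial form of $Q$ is monic of degree
$d$ in $Z$. It follows that
\begin{equation} \label{div}
\omega(CQ+C')=\min\{\omega(C)+dr_1,\;\omega(C')\}
\quad\text{if }\deg_ZC'<d.
\end{equation}
We have $\omega(A)=\omega(\Theta A)\ge dr_1$. Applying
(\ref{div}) to $(U-1)Q+(Q-A)=\Theta A-A$ gives
\begin{equation} \label{close}
\omega(U-1)\ge r_1,\qquad\omega(Q-A)\ge(d+1)r_1.
\end{equation}
We have not used that $(t_1,y_1)$ is monic, so all of this holds
for $(\hat t,\hat y)$ too, with the same $\Theta$ and $\omega$.

(a) Let $\Pi G$ denote the sum of the terms of degree $>x$ of a
polynomial $G(V)$. The series $y^nB_h$ is the sum of the terms of
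$P(t,y)$ with $Y$-degree $>n-h$. So by (\ref{subst}),
\[B_h=v^{-d}\sum_{i\ge0}t_1^iv^{\delta_i}G_i^*(v),\]
where $G_0^*=\Pi G_0$, and for $i\ge1$ the polynomial $G_i^*$ is
$\Pi G_i$ with or without the $V^x$ term of $G_i$ added. Since
$\omega(A)\ge dr_1$, the series $z_{il}t_1^i$ is divisible by
$X^{lr_1}$. Modulo $X^{h_1r_1}$ we may therefore discard the
$z_{il}$ with $l\ge h_1$. The extra $V^x$ terms then vanish,
because $\beta_l=0$ for $1\le l<h_1$. From the identity
\[\Pi(V-1)^{d-l}=(V-1)\,\Pi(V-1)^{d-l-1}+\beta_{l+1}V^{x+1}\]
we get, for $0\le l<h_1$,
\[\Pi(V-1)^{d-l}\equiv\beta(V-1)^{h_1-1-l}
\pmod{(V-1)^{h_1-l}}.\]
As $v-1=\lambda y_1$, this gives
\[B_h\equiv\beta(\lambda y_1)^{h_1-1}
\sum_{l<h_1}\sum_{i\ge0}z_{il}t_1^iy_1^{-l}\pmod{X^{h_1r_1}}.\]
By (\ref{close}) the double sum is congruent to $B^{(1)}_{h_1}$
modulo $X^{r_1}$.

(b) Put $D=A-\hat A$ and $D'=Q-\hat Q$. Then
\[(U-\hat U)Q+(D'-D)=(\Theta D-D)-(\hat U-1)D'.\]
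By (\ref{div}) and (\ref{close}) we get
$\omega(D'-D)\ge\min\{\omega(D),\omega(D')\}+r_1$. Using fact 3
we deduce that
\begin{equation} \label{DD}
\omega(D)=\omega(D')\ge dr_1+\kappa-r_1,\qquad
\omega(D'-D)\ge dr_1+\kappa.
\end{equation}
If $c\le0$ then both sides of the formula in (b) vanish.
Otherwise $c=di$ with $i\ge1$, and taking the coefficient of
$V^x$ in $G_i-\hat G_i$ gives
\[(P-\hat P)[h,c]=\sum_{l\ge h_1}
\beta_l\lambda^l(z_{il}-\hat z_{il}).\]
We have $\omega(W^iZ^{d-l})=dr_1+c-lr_1$ and $c<\kappa+h_1r_1$.
Hence by (\ref{DD}) the terms with $l>h_1$ vanish, and
$z_{ih_1}-\hat z_{ih_1}$ is the coefficient of $W^iZ^{d-h_1}$ in
$D'$. This coefficient is $(Q-\hat Q)[h_1,c-h_1r_1]$. \qed
\medskip

We now iterate the transform. Let $\Omega=\Omega_0(a)$, with $a$
an indeterminate. Call a monic pair {\em general} if $a_1=a$ and
all its other coefficients lie in $\Omega_0$. To such a pair we
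attach the sequences of section~\ref{sequences} for
$S=\{c\ge1:\gamma_c\ne0\}$, and we put
$q_k=p^{\min\{m_k,\mu\}}$.

\begin{lemma} \label{types}
A general pair can be transformed $J+1$ times in succession. Let
$(n_k,r_k)$ be the type of its $k$th transform. Then for
$0\le k\le J$ we have
\[n_{k+1}=d_kq_k,\qquad r_{k+1}=\rho_k/q_k\le I_{k+1}-I_k.\]
If $k<J$ then $r_{k+1}=I_{k+1}-I_k$, and the constant $\lambda$
used in the $(k+1)$st step lies in $\Omega_0$.
\end{lemma}

\proof We show by induction that for $k\le J$ the members of the
$k$th transform are, in some order, $X^s\tau$ and $X^w\eta$,
where $\tau,\eta$ have constant term 1 and
\begin{enumerate}
\item[(i)] $v_p(s)=m_k$, $v_p(w)=\mu$, and $\gcd(s,w)=d_kq_k$;
\item[(ii)] $\tau$ has coefficients in $\Omega_0[a^{p^{m_k+1}}]$,
and is congruent modulo $X^{p^{m_k}}$ to
$\gamma_{I_k}^{-1}\sum_{c\ge I_k}\gamma_cX^{c-I_k}$;
\item[(iii)] $\eta$ has coefficients in $\Omega_0[a]$, and its
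coefficient of $X$ is not in $\Omega_0[a^p]$.
\end{enumerate}
For $k=0$ take $X^s\tau=t$ and $X^w\eta=y$. Assume (i)--(iii)
hold for $k$. Then $n_{k+1}=d_kq_k$. Put $s'=s/n_{k+1}$,
$w'=w/n_{k+1}$, $q'=p^{m_k}/q_k$, and $\Delta=I_{k+1}-I_k$. In
the next step we have $v=(\tau^{w'}\eta^{-s'})^{\pm1}$. Since
$q'$ is the largest power of $p$ dividing $s'$, (iii) gives
\[\eta^{-s'}=1+\theta X^{q'}+\cdots\in\Omega_0[a^{q'}][[X]],
\qquad\theta\notin\Omega_0[a^{pq'}].\]
Every $c$ with $I_k<c<I_k+p^{m_k}$ satisfies $v_p(c)<m_k$. So by
(ii) the order of $\tau-1$ is $\Delta$ if $\Delta<p^{m_k}$, and
is at least $p^{m_k}$ otherwise.

Suppose $k=J$. Then $q'\le\Delta$, so
$\tau\equiv1\pmod{X^{q'}}$. The coefficients of $\tau$ lie in
$\Omega_0[a^{pq'}]$ and cannot cancel $\theta$. Hence $v-1$ has
order $q'=\rho_J/q_J$.

Suppose $k<J$. Then $q_k=p^{\mu}$, $\Delta<q'$, $p\mid s'$, and
$p\nmid w'$. Since $v_p(\Delta)=m_{k+1}$ we have
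$p^{m_{k+1}+1}\mid q'$ and
$\Delta+p^{m_{k+1}}\le\min\{q',2\Delta\}$. Therefore
\[v-1\equiv\pm w'(\tau-1)\pmod{X^{\Delta+p^{m_{k+1}}}}.\]
It follows that $r_{k+1}=\Delta=\rho_k/q_k$, that
$\lambda\in\Omega_0$, and that $(v-1)/(\lambda X^{\Delta})$
satisfies (ii) for $k+1$. The other member of the new pair is
$X^{d_kp^{\mu}}\tau^{e'}\eta^{f'}$ with $e's'+f'w'=1$. Here
$p\nmid f'$, so $\tau^{e'}\eta^{f'}$ satisfies (iii). Finally,
$\gcd(\Delta,d_kp^{\mu})=d_{k+1}q_{k+1}$, which gives (i). \qed

\begin{prop} \label{charp}
Let $(t,y)$ be a general pair, let $1\le h\le n$, and set
$j=\vbar_p(h)$. \\[.1cm]
(a) The series $B_h$ has order $\epsilon$. \\[.1cm]
(b) If $(\hat t,\hat y)$ agrees with $(t,y)$ to order
$I_k<\infty$ then $P[h,c]=\hat P[h,c]$ for all
$c<I_k+\epsilon_k$. \\[.1cm]
(c) Suppose $\itil_j=I_N$ with $N\le J$, and suppose
$c=I_N+\epsilon_N$ is congruent to $-hr$ modulo $n$. Then
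$P[h,c]=\theta\binom{d_N}{b_N+1}$ for some
$\theta\in\Omega_0^{\times}$.
\end{prop}

\proof Put $h_0=h$, and for $0\le i\le J$ let $h_{i+1}$ be
obtained by applying Lemma~\ref{step} to $h_i$ and the $i$th
transform. We claim that
\begin{equation} \label{hk}
\lfloor(h_i-1)d_i/n_i\rfloor=b_i,\qquad h_{i+1}=\ell_iq_i+1.
\end{equation}
The first formula holds for $i=0$. If it holds for $i$ then the
integer $x=\lfloor(n_i-h_i)d_iq_i/n_i\rfloor$ of
Lemma~\ref{step} satisfies $\lfloor x/q_i\rfloor=d_i-1-b_i$. So
Lemma~\ref{lucas}(a) gives the second formula, which in turn
gives the first for $i+1$.

By (\ref{hk}) we have $(h_{i+1}-1)r_{i+1}=\ell_i\rho_i$. We also
have $\epsilon-\epsilon_{i+1}<r_{i+1}$. This is clear for $i=J$,
and for $i<J$ Lemma~\ref{num} gives
\[r_{i+1}=I_{i+1}-I_i\ge d_{i+1}p^{m_{i+1}}
>\ell_{i+1}p^{m_{i+1}}\ge\epsilon-\epsilon_{i+1}.\]
Hence
\begin{equation} \label{range}
\epsilon-\epsilon_i<h_{i+1}r_{i+1}\qquad(0\le i\le J).
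\end{equation}

(a) Since $r_{J+1}$ is a power of $p$, so is
$\gcd(n_{J+1},r_{J+1})$. By fact 2, $B^{(J+1)}_{h_{J+1}}$ has
order 0. Lemma~\ref{step}(a) and (\ref{range}) now show by
descending induction that $B^{(i)}_{h_i}$ has order
$\epsilon-\epsilon_i$.

(b) Let $c\le I_k+\epsilon_k$ and $k'=\min\{k,J+1\}$. For
$i\le k'$ put
\[\kappa_i=I_k-(r_1+\dots+r_i),\qquad
c_i=c-(h_1r_1+\dots+h_ir_i).\]
Then $\kappa_i\ge0$ by Lemma~\ref{types}, and
$c_i-\kappa_i=c-I_k-\epsilon_i\le\epsilon-\epsilon_i$. By
(\ref{range}) we may apply Lemma~\ref{step}(b) $k'$ times. We
get
\begin{equation} \label{iter}
(P-\hat P)[h,c]=\theta\cdot
(P^{(k')}-\hat P^{(k')})[h_{k'},c_{k'}],
\end{equation}
with $\theta\in\Omega^{\times}$, and $\theta\in\Omega_0^{\times}$
if $k\le J$. If $c<I_k+\epsilon_k$ then $c_{k'}<\kappa_{k'}$, so
the right side vanishes by fact 3.

(c) Suppose $N=0$. Then $p^{\nu}\mid h$ and $n\mid hr$, so
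$hd_0/n$ is an integer, equal to $b_0+1$. By fact 2 and Lucas'
theorem,
$P[h,0]=\pm\binom{d_0q_0}{(b_0+1)q_0}=\pm\binom{d_0}{b_0+1}$.

Suppose $N\ge1$, so that $m_N\le j<m_{N-1}$. If $\mu>0$ then
$p^{m_N+1}$ divides $n$, $hr$ and $\epsilon_N$ but not $I_N$,
which contradicts $n\mid hr+c$. Hence $\mu=0$. Obtain $\hat t$
from $t$ by deleting the terms $\gamma_iX^{n+i}$ with
$v_p(i)\le j$, and put $\hat y=y$. This pair agrees with $(t,y)$
to order $I_N$. As $\hat t$ is a series in $X^{p^{j+1}}$,
transitivity of the norm shows that $\hat P$ is a polynomial in
$Y^{p^{j+1}}$. Thus $\hat P_h=0$, and (\ref{iter}) reads
\[P[h,c]=\theta\cdot(P^{(N)}-\hat P^{(N)})[h_N,0].\]
The pair $(\hat t,y)$ is general, and its sequence begins with
$I_0,\dots,I_{N-1},\hat I_N$, where $\hat I_N>I_N$. Since
$\rho_{N-1}<p^{m_{N-1}}$ we get $\hat\rho_{N-1}>\rho_{N-1}$. So
by Lemma~\ref{types} the series $\hat y_N$ has order $>r_N$, and
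hence $\hat P^{(N)}[h_N,0]=0$. Finally, $\gcd(n_N,r_N)=d_N$ and
$n_N\mid h_Nr_N$, so $h_Nd_N/n_N$ is an integer. It equals
$b_N+1$ by (\ref{hk}). By fact 2 we get
$P^{(N)}[h_N,0]=\pm\binom{d_N}{b_N+1}$. \qed

\section{Containment} \label{containment}

We return to the extension $L/K$. Choose uniformizers with
$\pi_K\equiv\pi_L^n\pmod{\M_L^{n+1}}$ and write $\pi_K=F(\pi_L)$,
where the coefficients of $F(X)=X^n+\cdots\in\OO_K[[X]]$ are
Teichm\"uller representatives. Let $S$ be the set of $c\ge1$ such
that $X^{n+c}$ occurs in $F$, define $\itil_m$ by (\ref{itil}),
and put $e_L=v_L(p)$. Thus $e_L\ge n$, and $e_L=\infty$ if
$\Char(K)=p$. The indices of inseparability are
\begin{equation} \label{indices}
i_m=\min\{\itil_{m'}+(m'-m)e_L:m\le m'\le\nu\},
\end{equation}
where $0\cdot\infty=0$. They do not depend on the choice of
uniformizers (\cite[Th.\,7.1]{heier}; see also
\cite[\S2]{towers}), and they agree with the indices defined by
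means of Eisenstein polynomials in \cite[\S4]{sym}.

Fix $h$ and $r$, let $j=\vbar_p(h)$, and form the sequences of
section~\ref{sequences} for this $S$. By (\ref{indices}) we have
$\min\{i_m,p^{\nu}\}=\min\{\itil_m,p^{\nu}\}$. Since
$I_J<p^{\nu}$, the lists of distinct values of $i_m$ and of
$\itil_m$ agree as far as $I_J$. If the first list continues, the
next terms are either equal or both at least
$p^{\nu}\ge I_J+p^{m_J}$, so they give the same $\rho_J$. By
Lemma~\ref{num}(a) there are two possibilities:
\begin{enumerate}
\item[(I)] $i_j=\itil_j=I_N$ with $N\le J$. Then $\epsilon_N$ and
$\chi$ in (\ref{Gamma}) may be computed from the present
sequences, and $I_N+\epsilon_N<n$.
\item[(II)] $\itil_j\ge i_j>I_J$. Then $\epsilon_N=\epsilon$ and
$\chi=0$ in (\ref{Gamma}).
\end{enumerate}

Let $(t,y)$ be the pair of type $(n,r)$ in which the $a_i$, and
the $\gamma_c$ with $c\in S$, are indeterminates over $\Z$, while
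$\gamma_c=0$ for the other $c\ge1$. Specialize $t$ to $F$ and $y$
to a series $\phi\in X^r\OO_K[[X]]$. Since
$\OO_L\cong\OO_K[[X]]/(F-\pi_K)$ we then have
\begin{equation} \label{spec}
(-1)^hE_h(\phi(\pi_L))=\sum_cP[h,c]\,\pi_K^{(hr+c)/n}.
\end{equation}
A term of $P[h,c]$ with coefficient $z\in\Z$ contributes to
(\ref{spec}) an element of $K$ whose $L$-valuation is at least
$hr+c+v_L(z)$.

Define the {\em level} of a term to be the least $\vbar_p(i)$
such that $\gamma_i$ occurs in it, or $\nu$ if no $\gamma_i$
occurs. Its {\em $\gamma$-weight} is the total weight of its
factors $\gamma_i$. A term of level $m$ has $\gamma$-weight at
least $\itil_m$. For $0\le m\le\nu$ let $t^{[m]}$ be obtained
from $t$ by setting $\gamma_i=0$ whenever $p^m\nmid i$. Replacing
$t$ by $t^{[m]}$ removes from $P$ exactly the terms of level
$<m$.

\begin{prop} \label{terms}
Consider a term of $P[h,c]$ with coefficient $z$, level $m$, and
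$\gamma$-weight $c'$. \\[.1cm]
(a) $c'+v_L(z)\ge i_j$. \\[.1cm]
(b) If $m\le m'<\nu$ and $\itil_{m'}=I_k$ then
$c+v_L(z)\ge I_k+\epsilon_k$. \\[.1cm]
(c) If $m>j$ then $c+v_L(z)\ge i_j+\epsilon$.
\end{prop}

Part (a) is the power series analog of \cite[Prop.\,4.3(a)]{sym}
and implies (\ref{old}). The improvement comes from (b) and (c).
\medskip

\proof By homogeneity in the $a_i$ we may set $a_0=1$. Modulo $p$
the pair $(t,y)$ is then general, with $\Omega_0$ generated over
$\F_p$ by the $\gamma_i$ and $a_2,a_3,\dots$.

(b) The pairs $(t,y)$ and $(t^{[m'+1]},y)$ agree to order $I_k$,
and $I_k\le\itil_m\le c$. If $c<I_k+\epsilon_k$ then $p\mid z$ by
Proposition~\ref{charp}(b), and so
$c+v_L(z)\ge I_k+n>I_k+\epsilon_k$.

(a) and (c) If $m\le j$ then $c'\ge\itil_m\ge i_j$. Assume $m>j$,
so that $v_p(h)=j$. We may compute $z$ from the pair
$(t^{[m]},y)$. For this pair Newton's identity reads
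\[hP_h=-\Tr(y^hB_h).\]
The trace factors through the trace to the ring of power series
in $X^{p^m}$, so its values are divisible by $p^m$. Hence
$p^{m-j}\mid z$, and $c'+v_L(z)\ge\itil_m+(m-j)e_L\ge i_j$. This
proves (a), and it proves (c) if $c\ge\itil_m+\epsilon$.

Suppose $c<\itil_m+\epsilon$. Write
$y^hB_h=\sum_{i\ge0}\xi_iX^{hr+i}$, and let $\tau_i$ be the
coefficient of $T^{(hr+c)/n}$ in $\Tr(X^{hr+i})$. Then
$hP[h,c]=-\sum_i\xi_i\tau_i$, and $\tau_i$ is divisible by $p^m$
and has weight $c-i$. If $i<\epsilon$ then $p\mid\xi_i$; this
follows by applying Proposition~\ref{charp}(a) to $(t,y)$ and
then specializing $t$ to $t^{[m]}$. If $i\ge\epsilon$ then
$c-i<\itil_m$. In that case either $m=\nu$ and $\tau_i=0$, or
$m<\nu$ and $\tau_i$ is unchanged when $t^{[m]}$ is replaced by
$t^{[m+1]}$. Either way $p^{m+1}\mid\tau_i$. We conclude that
$p^{m-j+1}\mid z$, and hence that
$c+v_L(z)\ge i_j+e_L>i_j+\epsilon$. \qed

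\begin{theorem} \label{contain}
For every separable totally ramified extension $L/K$ of degree
$n$, every $1\le h\le n$, and every $r\in\Z$ we have
\[E_h(\M_L^r)\subset\M_K^{\Gamma_h(r)},\qquad
g_h(r)\ge\Gamma_h(r).\]
\end{theorem}

\proof We show that every term of every $P[h,c]$ contributes an
element of $\M_K^{\Gamma_h(r)}$ to (\ref{spec}). If the term has
coefficient $z$ then
\begin{equation} \label{lower}
c+v_L(z)\ge i_j+\epsilon_N.
\end{equation}
For $j=\nu$ this holds because the right side is 0. For $j<\nu$
it follows from Proposition~\ref{terms}(b) with $m'=j$ if the
level is at most $j$, and from Proposition~\ref{terms}(c)
otherwise.

It remains to show that (\ref{lower}) is strict when $\chi=1$. We
are then in case (I), so equality would force $c=I_N+\epsilon_N$
and $p\nmid z$. But for this $c$ we have $P[h,c]\equiv0\pmod p$
by Proposition~\ref{charp}(c). \qed

\section{Equality} \label{equal}

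In this section we show that the bound in Theorem~\ref{contain}
is attained. As in \cite[Th.\,5.2]{sym}, we evaluate $E_h$ at an
element with variable coefficients and locate one coefficient of
the resulting polynomial which has the required valuation. We
find it by comparison with a trace from an auxiliary extension of
$K$.

The comparison rests on the following power series version of
\cite[Prop.\,3.5]{sym}. The argument is the usual one for
Coleman's norm operator \cite{cole}. The series $t$ is as in
section~\ref{containment}.

\begin{lemma} \label{frob}
Let $0\le m\le m'\le\nu$, and suppose $q=p^m$ divides $h$. Let
$y\in X^r\Z[a,b][X]$, and let $y^{\sigma}$ be obtained from $y$
by replacing $a,b$ with $a^q,b^q$. Write $t^{[m']}(X)=t^*(X^q)$.
Then the series $P_h$ of the pair $(t^{[m']},y)$ is congruent
modulo $p^{m'-m+1}$ to the series $P_{h/q}$ of the pair
$(t^*,y^{\sigma})$.
\end{lemma}

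\proof For any pair, $\sum_iP_iZ^i$ is the norm of $1-Zy$. Let
$R$ be the polynomial ring over $\Z$ in $a,b,Z$ and the
$\gamma_c$. The norm of $1-Zy$ from $R[[X]]$ to $R[[X^q]]$ is
congruent to $(1-Zy)^q$ modulo $p$. It therefore equals
$(1-Z^qy^{\sigma}(X^q))\psi$ with $\psi\equiv1\pmod p$. The trace
from $R[[X]]$ to $R[[X^p]]$ is divisible by $p$, so for $i\ge1$
the norm carries $1+p^iR[[X]]$ into $1+p^{i+1}R[[X^p]]$. Hence
the norm of $\psi$ from $R[[X^q]]$ to $R[[X^{p^{m'}}]]$ is
congruent to 1 modulo $p^{m'-m+1}$, and so is its norm to
$R[[t^{[m']}]]$. Now compare coefficients of $Z^h$. \qed

\begin{theorem} \label{main}
Let $L/K$ be separable and totally ramified of degree
$n=up^{\nu}$, where $p\nmid u$. Let $1\le h\le n$ and $r\in\Z$.
Set $j=\vbar_p(h)$, and let $j_0$ be the least index with
$i_{j_0}=i_j$. Assume that
\begin{equation} \label{hyp}
|\Kbar|\ge h\qquad\text{or}\qquad
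|\Kbar|>\max\{p^{j_0},\ell_0p^{\nu}\}.
\end{equation}
Then
\[\OO_K\cdot E_h(\M_L^r)=\M_K^{\Gamma_h(r)},\qquad
g_h(r)=\Gamma_h(r).\]
\end{theorem}

\proof Put $s=\Gamma_h(r)$ and $c=ns-hr$, so that
$c\ge i_j+\epsilon_N+\chi$. By Theorem~\ref{contain} it suffices
to find an element of $E_h(\M_L^r)$ with valuation $s$.

Suppose we are in case (I) and $c=I_N+\epsilon_N$. Then $\chi=0$
and $c<n$. Apply Proposition~\ref{charp}(c) to the reduction of
$(F,X^r+aX^{r+1})$, with $\Omega_0=\Kbar$, and set $a=0$. By
(\ref{spec}) we get $v_K(E_h(\pi_L^r))=s$, as required. In all
other cases we have
\begin{equation} \label{big}
c\ge\max\{i_j,I_J\}+\epsilon.
\end{equation}
This is clear in case (II). In case (I), $d_Np^{m_N}$ divides $n$
and $hr$. So by Lemma~\ref{num} the positive integer
$c-I_N-\epsilon_N$ is at least
\[d_Np^{m_N}\ge(\ell_N+1)p^{m_N}
>(I_J-I_N)+(\epsilon-\epsilon_N).\]

Assume (\ref{big}), and define $m\le j$ and $\delta<n$ as
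follows:
\begin{enumerate}
\item[(A)] If $c\ge i_j+\ell_0p^{\nu}$, let
$\delta=\ell_0p^{\nu}$ and $m=j_0$.
\item[(B)] If $c<i_j+\ell_0p^{\nu}$, let $\delta=\epsilon$ and
let $m$ be the least index with $i_m+\epsilon\le c$.
\end{enumerate}
In case (B) we have $m\le m_J$, by (\ref{big}). In both cases
either $m=0$ or $\itil_{m-1}\ge i_{m-1}>i_m$. Hence, with
$q=p^m$, (\ref{indices}) gives
\begin{equation} \label{im}
i_m=\min\{c'+(\vbar_p(c')-m)e_L:c'\in S\cup\{0\},\;q\mid c'\}.
\end{equation}
Thus $q$ divides $i_m$. It also divides $c$ and $\delta$, so
$k=(c-i_m-\delta)/q$ is a nonnegative integer. Define
\[G(a,b)=\pi_K^{-s}E_h(\pi_L^r+a\pi_L^{r+1}+b\pi_L^{r+k}).\]
The proof of Theorem~\ref{contain} shows that $G\in\OO_K[a,b]$.
We will prove that its reduction $\Gbar\in\Kbar[a,b]$ is nonzero.

Let $F_{\flat}(X^q)$ be the sum of the terms of $F$ whose degree
is divisible by $q$. By Weierstrass preparation,
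$\OO_K[[X]]/(F_{\flat}-\pi_K)$ is the valuation ring of a totally
ramified extension $L_{\flat}/K$ of degree $n/q$, and the image
$\pi$ of $X$ is a uniformizer. If $\Char(K)=p$ then (\ref{im})
shows that $F_{\flat}'\ne0$, and so $F_{\flat}'(\pi)\ne0$. Thus
$L_{\flat}/K$ is separable. By (\ref{im}) its 0th index of
inseparability is $i_m/q$. Write $E_i^{\flat}$ for its symmetric
functions, with $E_0^{\flat}=1$. Put $h'=h/q$,
$\alpha=\pi^r+a\pi^{r+1}$, and
\[H=\sum_{i=0}^{h'-1}(-1)^iE_i^{\flat}(\alpha)\alpha^{h'-1-i}
=\sum_eH_ea^e,\qquad H_e\in L_{\flat}.\]
We claim that there is $e$, equal to $\delta/q$ in case (A), such
that
\begin{equation} \label{He}
v_{L_{\flat}}(H_e)=r(h'-1)+\delta/q.
\end{equation}

To see this, note that $H=\alpha^{h'-1}B_{h'}(\pi)$, where
$B_{h'}$ is formed for the pair $(F_{\flat},X^r+aX^{r+1})$. So
$H=\pi^{r(h'-1)}\sum_{i\ge0}\eta_i\pi^i$, where
$\eta_i\in\OO_K[a]$ is a specialization of a universal polynomial
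of weight $i$. Passing from $(n,h)$ to $(n/q,h')$ does not change
$d_0$, $b_0$ or $\ell_0$.

In case (A) let $e=\delta/q$. Then $a^e$ does not occur in
$\eta_i$ for $i<e$, and its coefficient in $\eta_e$ is an integer
which does not depend on $F_{\flat}$. For the pair
$(X^{n/q},X^r+aX^{r+1})$ we have $J=0$, so by
Proposition~\ref{charp}(a) the order of $B_{h'}$ modulo $p$ is
$\ell_0p^{\nu-m}=e$. Hence this integer is prime to $p$, and
(\ref{He}) follows.

In case (B), since $m\le m_J$, the sequence attached to
$F_{\flat}$ begins with $I_0/q,\dots,I_J/q$, and its next term is
at least $I_{J+1}/q$. So $J$ and $\ell_0,\dots,\ell_J$ are
unchanged, while $\rho_0,\dots,\rho_J$ and $\epsilon$ are divided
by $q$. By Proposition~\ref{charp}(a), the first $\eta_i$ which
is nonzero modulo $\M_K$ is $\eta_{\delta/q}$. Choose $e$ so that
$a^e$ has a unit coefficient in $\eta_{\delta/q}$. Then
(\ref{He}) holds because $\delta/q<n/q$.

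Up to sign, $H$ is the $(h'-1)$st elementary symmetric function
of the conjugates of $\alpha$ other than $\alpha$ itself. Hence
the coefficient of $a^eb$ in
$E_{h'}^{\flat}(\alpha+b\pi^{r+k})$ is
\[C=\pm\Tr_{L_{\flat}/K}(H_e\pi^{r+k}).\]
By (\ref{He}), $H_e\pi^{r+k}$ has valuation $w=(ns-i_m)/q$. By
(\ref{trace}) the trace maps $\M_{L_{\flat}}^w$ onto $\M_K^s$ and
$\M_{L_{\flat}}^{w+1}$ onto $\M_K^{s+1}$. Since
$\M_{L_{\flat}}^w/\M_{L_{\flat}}^{w+1}$ has dimension 1 over
$\Kbar$, we get $v_K(C)=s$.

We now compare $C$ with the coefficient of $a^{eq}b^q$ in
$\pi_K^sG$. Compute the latter from (\ref{spec}) with
$y=X^r(1+aX+bX^k)$, where $a$ has weight 1 and $b$ has weight
$k$. The bounds of Proposition~\ref{terms} survive this
substitution. Consider a term of level $<m$ in this coefficient.
In case (A) its weight is at least $\itil_{m-1}+\delta+kq>c$. In
case (B) we have $\itil_{m-1}>c-\epsilon\ge I_J$, so
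Proposition~\ref{terms}(b) with $m'=m-1$ gives the bound
$\itil_{m-1}+\epsilon>c$. In both cases the term contributes an
element of $\M_K^{s+1}$.

By Lemma~\ref{frob}, the terms of level $m'\ge m$ agree modulo
$p^{m'-m+1}$ with the corresponding terms in the expansion
(\ref{spec}) of $(-1)^{h'}C$. Each discrepancy has $L$-valuation
at least
\[hr+\itil_{m'}+kq+(m'-m+1)e_L\ge hr+i_m+kq+n>hr+c=ns.\]
Therefore $a^{eq}b^q$ occurs in $\Gbar$.

It remains to produce a value which is a unit. If
$|\Kbar|\ge h$, homogenize $G$ by giving $\pi_L^r$ a variable
coefficient as well. Its reduction is a nonzero form of degree
$h\le|\Kbar|$, and such a form does not vanish on all of
$\Kbar^3$. So assume $\Kbar$ is finite and satisfies the second
condition in (\ref{hyp}). By Proposition~\ref{terms}(a), every
monomial of $\Gbar$ has weight at most $c-i_j$. There are three
cases.

If $k=0$ then $G(a,b)=(1+b)^hG(a/(1+b),0)$. Hence $\Gbar(a,0)$ is
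nonzero, and its degree is at most
$c-i_j\le\ell_0p^{\nu}<|\Kbar|$. If $k\ge1$ and we are in case
(B) then $\Gbar$ has total degree less than $\ell_0p^{\nu}$. If
$k\ge1$ and we are in case (A) then
$a^{eq}b^q=a^{\ell_0p^{\nu}}b^{p^{j_0}}$ has the largest possible
weight $c-i_j$, and both its exponents are less than $|\Kbar|$.
Reduction modulo $a^{|\Kbar|}-a$ and $b^{|\Kbar|}-b$ lowers the
weight of every monomial it changes, so this monomial survives.
In each case $\Gbar$ takes a nonzero value on $\Kbar^2$. \qed
\medskip

\begin{remark}
An unramified extension of $K$ enlarges $\Kbar$ and leaves $F$
unchanged. Hence Theorem~\ref{contain} is the best possible lower
bound for $g_h(r)$ in terms of $p,n,h,r$ and the indices of
inseparability. If $h=p^j$ then $b_0=\ell_0=0$, and the second
condition in (\ref{hyp}) reads $|\Kbar|>p^{j_0}$. For
$\vbar_p(i_j)<j$ this is the hypothesis of \cite[Th.\,5.2]{sym}.
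For $\vbar_p(i_j)\ge j$ and $h=p^j$ no hypothesis is needed
\cite[Th.\,5.1]{sym}.
\end{remark}

\begin{cor} \label{special}
Let $1\le h\le n$, $r\in\Z$, and
$s_0=\lceil(i_j+hr)/n\rceil$. \\[.1cm]
(a) If (\ref{hyp}) holds then $g_h(r)\in\{s_0,s_0+1\}$.
\\[.1cm]
(b) Suppose $\gcd(r,u)=1$, or suppose $j<\nu$ and
$p\nmid\binom{d_0-1}{b_0}$. If $|\Kbar|>p^{j_0}$ then
$g_h(r)=s_0$. This applies to all $h$ and $r$ when $n=p^{\nu}$.
\\[.1cm]
(c) Suppose $j<\nu$ and $p^{\vbar_p(r)}i_{\nu-1}\ge p^{\nu}$. If
(\ref{hyp}) holds then
\[g_h(r)=\left\lceil\frac{i_j+hr+\ell_0p^{\nu}}{n}\right\rceil.\]
\end{cor}

\proof By Lemma~\ref{num} we have $\epsilon_N+\chi\le n$, which
gives (a). In (b) we have $\ell_0=0$ and $b_N=0$, so
$\epsilon_N=\chi=0$. In (c) we have $N\ge1$ and $\rho_0=p^{\nu}$,
so $\epsilon_N=\ell_0p^{\nu}$ and $\chi=0$. \qed \medskip

The next corollary completes the treatment of tame extensions
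begun in \cite[Prop.\,5.6]{sym}. It holds for every residue
field.

\begin{cor} \label{tame}
Suppose $p\nmid n$, and let $d=\gcd(r,n)$. If $n\mid hr$ and $p$
divides $\binom{d}{hd/n}$ then $g_h(r)=hr/n+1$. Otherwise
$g_h(r)=\lceil hr/n\rceil$.
\end{cor}

\proof The stated value is $\Gamma_h(r)$. Choose the uniformizers
so that $\pi_K=\pi_L^n$, and follow the proof of
Theorem~\ref{main}. If $c=0$ that proof does not use (\ref{hyp}).
Otherwise $c\ge d>2\ell_0$ by Lemma~\ref{lucas}(b). So we are in
case (A), with $q=1$ and $k=c-\ell_0>c/2$. Since $S=\varnothing$,
the weight of each monomial of $\Gbar$ is congruent to $c$ modulo
$n$, as well as being at most $c$. Thus $a^{\ell_0}b$ is the only
monomial of $\Gbar$ which involves $b$. It follows that
$\Gbar(1,0)\ne\Gbar(1,1)$, so one of these is nonzero. \qed
\medskip

In the following examples $K=\Kbar((\pi_K))$. If $L/K$ is given
by an Eisenstein polynomial $X^n+\sum_ic_iX^{n-i}$ then $i_m$ is
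the least value of $nv_K(c_i)-i$ with $\vbar_p(i)\le m$
\cite[\S4]{sym}. \medskip

\begin{example}
Let $p=2$, $|\Kbar|\ge8$, $n=12$, $h=5$, and $r=3$. Then $j=0$,
$d_0=3$, and $b_0=\ell_0=1$. The polynomial
$X^{12}+\pi_K(X^7+X^2+1)$ gives $(i_0,i_1,i_2)=(7,2,0)$. Here
$\rho_0=2$ and $d_1=1$, so $g_5(3)=\lceil(7+15+2)/12\rceil=2$.
The polynomial $X^{12}+\pi_K(X^7+1)$ gives
$(i_0,i_1,i_2)=(7,7,0)$. Here $\rho_0=4$ and $d_1=1$, so
$g_5(3)=\lceil(7+15+4)/12\rceil=3$. The bound (\ref{old}) is 2 in
both cases. Hence an exact formula for $g_h(r)$ has to involve
indices other than $i_j$.
\end{example} \medskip

\begin{example} \label{small}
Let $m\ge1$, $q=p^m$, $h=pq$, $n=p^2q$, and $\Kbar=\F_q$. For
$\theta\in\F_q^{\times}$ let $L$ be generated by a root $\pi_L$
of
\[X^n-\pi_K(X^{n-h-1}+\theta X^{n-h-q}+1).\]
For $q=2$ this is \cite[Example~5.5]{sym}. For every $\theta$ we
have $i_0=\dots=i_{m-1}=n-h-1$ and $i_m=i_{m+1}=n-h-q$. Thus
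$j_0=m$, $\ell_0=0$, and $\Gamma_h(1)=1$. We claim that
$g_h(1)=1$ if and only if $\theta\ne-1$.

Consider first the generic polynomial
$X^n-\sum_{i=1}^n\theta_iX^{n-i}$ over $\Z$, with $\theta_i=0$
for $i>n$, and a generic polynomial $\phi$ without constant term.
Modulo $(\theta_1,\dots,\theta_n)^2$, Newton's identities give
$\Tr(X^i)\equiv i\theta_i$ and $hE_h(\phi)\equiv\pm\Tr(\phi^h)$.
Hence $E_h(\phi)\equiv\pm\sum_i\theta_iz_i$, where $z_i$ is $i/h$
times the coefficient of $X^i$ in $\phi^h$. Equivalently, $z_i$
is the coefficient of $X^{i-1}$ in $\phi^{h-1}\phi'$. In
particular $p\mid z_n$. So for $\phi\in X\OO_K[X]$ we get
\[E_h(\phi(\pi_L))\equiv\pm(z_{h+1}+\theta z_{h+q})\pi_K
\pmod{\M_K^2}.\]
Now reduce $\phi$ modulo $\M_K$. If $X^2\mid\phi$ then
$z_{h+1}=z_{h+q}=0$. Otherwise $\phi=a_0X\eta$ with
$\eta=1+aX+\cdots$, and
$\phi^{h-1}\phi'=a_0^hX^{h-1}\eta^h(1+X\eta'/\eta)$. The
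coefficients of $-X\eta'/\eta$ are the power sums of the
reciprocal roots of $\eta$. Therefore $z_{h+1}=a_0^ha$ and
$z_{h+q}=a_0^ha^q=a_0^ha$, which proves the claim.

It follows that for every $p$ and every $j_0\ge1$ the condition
$|\Kbar|>p^{j_0}$ in (\ref{hyp}) cannot be weakened to
$|\Kbar|\ge p^{j_0}$. For $q>2$ we also obtain two extensions of
the same field which have the same indices of inseparability but
different values of $g_h(1)$.
\end{example}

\end{document}
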